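\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\fv}{fv}
\DeclareMathOperator{\df}{def}

\title{Smaller feedback vertex sets in planar oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fv(G)$ be the least number of vertices meeting all directed cycles of an oriented graph $G$. We prove that a planar oriented graph with $n$ vertices and $m$ arcs satisfies $\fv(G)\le\frac{5n+m}{15}$. Hence $\fv(G)\le\frac{8n-6}{15}$ when $n\ge3$. The best previous bound was $\frac{5n-6}{9}$ [Dreyer, arXiv:2607.13895, 2026]. The bound $\frac n2$ asked for by Albertson remains open.
\end{abstract}

\section{Introduction}

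An \emph{oriented graph} is a digraph without loops, parallel arcs or digons. A \emph{feedback vertex set} is a set of vertices meeting every directed cycle, and $\fv(G)$ is the minimum size of such a set. We write $n$ and $m$ for the numbers of vertices and arcs.

Borodin's acyclic colouring theorem~\cite{B79} shows that every undirected planar graph becomes a forest after the deletion of at most $\frac{3n}{5}$ vertices. Albertson and Berman~\cite{AB79} conjectured that $\frac n2$ deletions suffice. This was disproved in 2026 by Jung~\cite{J26} and Makarov~\cite{M26}, and graphs needing $\frac{27n}{52}$ deletions are now known~\cite{CGJ26}. The oriented version, raised as a question by Albertson (see~\cite{KVW17}), is not affected by these examples.

\begin{conjecture}[Albertson's question]\label{conj:A}
Every planar oriented graph $G$ satisfies $\fv(G)\le\frac n2$.
\end{conjecture}

It would follow from Neumann-Lara's conjecture~\cite{NL85} that every planar oriented graph can be partitioned into two acyclic sets, which Li and Mohar~\cite{LM17} proved in the absence of directed triangles. The constant $\frac12$ cannot be lowered: Knauer, Valicov and Wenger~\cite{KVW17} built infinitely many planar oriented graphs with $\fv(G)=\frac{n-1}{2}$. For graphs without short directed cycles, see~\cite{DPV26}.

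For general planar oriented graphs, the first improvement on $\frac{3n}{5}$ is due to Dreyer. We will use the following planar case of the main theorem of~\cite{D26}.

\begin{theorem}[Dreyer, 2026~\cite{D26}]\label{thm:D}
Every planar oriented graph $G$ satisfies $\fv(G)\le\frac{2n+m}{9}$.
\end{theorem}

This gives $\fv(G)\le\frac{5n-6}{9}$ for $n\ge3$, which to our knowledge is the best bound so far.

\section{Contributions}

\begin{theorem}\label{thm:main}
Every planar oriented graph $G$ satisfies $\fv(G)\le\frac{5n+m}{15}$.
\end{theorem}

\begin{corollary}\label{cor:main}
Every planar oriented graph $G$ with $n\ge3$ satisfies $\fv(G)\le\frac{8n-6}{15}$. Equivalently, it has an acyclic set of at least $\frac{7n+6}{15}$ vertices.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $m\le3n-6$.
\end{proof}

Theorem~\ref{thm:main} is stronger than Theorem~\ref{thm:D} exactly when $m>\frac{5n}{2}$, that is, whenever the bound of Theorem~\ref{thm:D} exceeds $\frac n2$. The distance to the conjectured constant falls from $\frac1{18}$ to $\frac1{30}$. The graphs of~\cite{KVW17} have $m=\frac{5n-9}{2}$ and satisfy $\fv(G)=\lfloor\frac{5n+m}{15}\rfloor$. Planarity cannot be dropped, as the Paley tournament of order $7$ has $\fv=4>\frac{56}{15}$.

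We prove a stronger statement, which gives extra room to graphs having vertices of small in-degree or out-degree. From now on, \emph{graph} means planar oriented graph, possibly empty. Define the \emph{deficiency} of a vertex $x$ by
\[
\df(x)=\max(0,2-d^-(x))+\max(0,2-d^+(x)),
\]
and let $\df(H)$ be the sum of the deficiencies in a graph $H$. Put
\[
s(H)=5n+m-15\fv(H),\qquad
\beta(H)=\begin{cases}0&\text{if }\df(H)=0,\\2&\text{if }\df(H)\in\{1,2\},\\4&\text{if }\df(H)\ge3.\end{cases}
\]
Theorem~\ref{thm:D} can be rewritten as
\begin{equation}\label{eq:D}
s(H)\ge\tfrac13(5n-2m).
\end{equation}
A connected graph is \emph{special} if $2m=5n-9$ and its deficiency is at least $4$; the directed triangle is an example. By~\eqref{eq:D}, special graphs have $s\ge3$. A graph $H$ is \emph{exceptional} if $s(H)=3$ and some component of $H$ is special.

\begin{theorem}\label{thm:strong}
Every graph $H$ that is not exceptional satisfies $s(H)\ge\beta(H)$.
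\end{theorem}

In particular $s(H)\ge0$ for every $H$, which is Theorem~\ref{thm:main}.

The general scheme of deleting some vertices so that others become sources or sinks, and the use of exceptional components, come from Dreyer~\cite{D26} and from Ai, Gutin, Liu, Yeo and Zhou~\cite{AGLYZ25}. The bypass operation below goes back to Levy and Low~\cite{LL88}. The identification in Lemma~\ref{lem:local}(c) is a directed analogue of vertex folding for vertex covers~\cite{CKJ01}. The main new ingredient is the term $\beta$. It allows reductions that lose a little, provided that they leave a vertex of positive deficiency.

\section{Proof of Theorem~\ref{thm:strong}}

Let $G$ be a counterexample with the fewest vertices, so that $s(G)<\beta(G)\le4$. By~\eqref{eq:D}, $G$ is not special. It is connected, because $s$ is additive and $\beta$ is subadditive over components, and an exceptional component would make $G$ exceptional or give $s(G)\ge4$. Reversing all arcs preserves the statement, so each lemma below has a \emph{mirror} version, which we use freely.

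A \emph{$k$-vertex} has degree $k$, and an \emph{$(i,j)$-vertex} has in-degree $i$ and out-degree $j$. A vertex is \emph{low}, \emph{light} or \emph{heavy} if $\min(d^-,d^+)$ is at most $1$, equal to $2$, or at least $3$, respectively. We write $e(X)$ for the number of arcs with an end in $X$. We set $[yz]=1$ if $y$ and $z$ are adjacent, and $[yz]=0$ otherwise.

\subsection{Reductions}

A \emph{reduction} of cost $\kappa$ is a graph $H$ with fewer vertices than $G$ and with $\fv(G)\le\fv(H)+\kappa$. Its \emph{gain} is
\[
g=5\bigl(n(G)-n(H)\bigr)+m(G)-m(H)-15\kappa,
\]
so that $s(G)\ge g+s(H)$. We mostly combine two operations.
\begin{itemize}
\item \emph{Discarding} a set $Z$ \emph{frees} $y_1,\dots,y_r$ if each $y_i$ is a source or a sink of $G-Z-\{y_1,\dots,y_{i-1}\}$. With $X=Z\cup\{y_1,\dots,y_r\}$, the graph $G-X$ is then a reduction of cost $|Z|$ and gain $5|X|+e(X)-15|Z|$.
\item Suppose that $u$ is the only out-neighbour of $x$ and that $xu$ is in no directed triangle. \emph{Bypassing} $x$ means deleting $x$ and adding the missing arcs from its in-neighbours to $u$. This contraction creates no digon. It has cost $0$ and decreases $n$ by $1$ and $m$ by at least $1$.
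\end{itemize}

The following lemma will dispose of exceptional reductions.

\begin{lemma}\label{lem:cut}
If $R$ is a nonempty proper induced subgraph of $G$ with $s(R)=0$, then at least six arcs join $R$ to $G-R$.
\end{lemma}

\begin{proof}
Let $P=G-R$ and suppose that $j\le5$ arcs join $P$ and $R$. By minimality $R$ has no low vertex, so $\df(P)\ge\df(G)$ and $s(P)\ge\beta(G)-1$. If $\fv(G)=\fv(P)+\fv(R)$, then $s(G)=s(P)+j\ge\beta(G)$. Hence $\fv(G)$ is larger, and $s(G)\le s(P)+j-15$.

By symmetry, at most two arcs go from $P$ to $R$. Let $Z$ be the set of their heads. Then $\fv(G)\le\fv(P)+|Z|+\fv(R-Z)$. As $s(R-Z)\ge0$ and $R$ has minimum degree at least $4$, we obtain $s(G)\ge s(P)+j+e_R(Z)-10|Z|\ge s(P)+j-13$, a contradiction.
\end{proof}

\subsection{Elimination of low vertices}

\begin{lemma}\label{lem:low}
$G$ has no low vertex.
\end{lemma}

\begin{proof}
Suppose otherwise. No reduction has gain at least $4$. Also, by the definition of $\beta$,
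\begin{equation}\label{eq:two}
\text{no reduction $H$ has gain at least $2$ and }\df(H)\ge\df(G)-2.
\end{equation}
Thus $G$ has no source or sink. Call an arc $xu$ \emph{thin} if $d^+(x)=1$ or $d^-(u)=1$. Every thin arc is in a directed triangle, since a bypass has gain at least $6$.

Let $d^+(x)=1$ and let $x\to u\to a\to x$. If $d^+(u)=1$, discarding $a$ frees $u$ and $x$, with gain $e(\{x,u,a\})$. This is at least $4$ because $G$ is not a directed triangle. So $d^+(u)\ge2$. Together with its mirror, this shows that the neighbours of a $2$-vertex are not low. Consequently every thin arc $xu$ satisfies
\[
d(x)+d(u)\ge6\quad\text{and}\quad\df(x)+\df(u)\le2.
\]
Discarding one end of $xu$ frees the other, so $G-\{x,u\}$ is a reduction of gain $d(x)+d(u)-6$. By~\eqref{eq:two}, $d(x)+d(u)\le7$.

We claim that deleting the ends of a thin arc $xu$ increases the deficiency of another vertex. It suffices to find a vertex $c$ that is not heavy with $u\to c\to x$. Up to mirroring, $d^+(x)=1$ and $d(x)\le3$. Let $u\to a\to x$. If $d(x)=2$, then $ax$ is thin, so $d(a)\le5$ and we take $c=a$. Otherwise $N^-(x)=\{a,b\}$ and $d(u)\le4$. Suppose that no suitable $c$ exists, so that $a$ is heavy.
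\begin{itemize}
\item If $ub$ is not an arc, discard $a$ and bypass $x$. The gain is at least $d(a)-4\ge2$.
\item If $u\to b$, then $b$ is heavy too. Either $N^+(u)=\{a,b\}$ or $d^-(u)=1$, so discarding $a,b$ frees $x$ and $u$. At least $3+3+6+6-6=12$ arcs are removed, and the gain is at least $2$.
\end{itemize}
Both cases contradict~\eqref{eq:two}, and the claim follows.

If a thin arc $xu$ has $\df(x)+\df(u)=1$, then $H=G-\{x,u\}$ has gain $1$ and $\df(H)\ge\df(G)$. This gives $s(G)\ge1+s(H)\ge\beta(G)$. Therefore the low vertices that are not $2$-vertices are matched by their thin arcs, and $\df(G)$ is even.

Take any thin arc $xu$ and let $H=G-\{x,u\}$. By the claim $\df(H)\ge\df(G)-1$, so $\beta(H)\ge\beta(G)$ by parity. As $s(G)<\beta(G)$, the graph $H$ is exceptional, the gain is $0$, and $\df(G)\ge4$. In particular $e(\{x,u\})=5$. Let $K$ be a special component of $H$. Then $s(H-K)=0$, so $H=K$ by Lemma~\ref{lem:cut}. But now $G$ is special, a contradiction.
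\end{proof}

Hence $s(G)\le-1$, and
\begin{equation}\label{eq:gain}
\text{every reduction has negative gain, and those of gain at least $-2$ have no low vertex.}
\end{equation}
Discarding a single vertex shows that all degrees are at most $9$.

\subsection{Triples}

If $N^+(x)=\{u,v\}$, we call $X=\{x,u,v\}$ the \emph{out-triple} of $x$, and $x$ its \emph{centre}. \emph{In-triples} are defined in the same way. A $4$-vertex has two triples, and any other light vertex has one. Discarding $u,v$ frees $x$, so $G-X$ is a reduction of gain $e(X)-15$, where
\[
e(X)=d(x)+d(u)+d(v)-2-[uv].
\]
The triple is \emph{large} if $e(X)\ge13$, and \emph{small} otherwise. A vertex $y\notin X$ \emph{crosses} $X$ if it has both an in-neighbour and an out-neighbour in $X$. Its deficiency in $G-X$ is then at least $6-d(y)$, and it is heavy unless it is low in $G-X$.

\begin{lemma}\label{lem:triple}
Let $X$ be a triple and $H=G-X$.
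\begin{itemize}
\item[(a)] We have $e(X)\le14$. If $X$ is large, then $H$ has no low vertex.
\item[(b)] If $e(X)\ge11$, then $\df(H)\le2$.
\item[(c)] If $e(X)\ge12$ and $H$ has two low vertices, then they are the ends of an arc $yz$ with $d^+_H(y)=d^-_H(z)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is~\eqref{eq:gain}. We have $s(H)\le14-e(X)$, so (b) can fail only if $e(X)=11$ and $H$ is exceptional. Let $K$ be a special component of $H$. At most nine arcs join $X$ to $H$, and at least $\df(K)\ge4$ of them meet $K$. Lemma~\ref{lem:cut} applied to $H-K$ gives $H=K$. Then $5n(G)-2m(G)=2$, and $s(G)>0$ by~\eqref{eq:D}, a contradiction.

For (c), we have $s(H)\le2$, and both low vertices have deficiency $1$. By symmetry one of them, $y$, has a unique out-neighbour $z$ in $H$. If $z$ is not low, removing $y,z$ from $H$ has gain at least $1$ and leaves a low vertex, so $s(H)\ge3$. If $d^+_H(z)=1$, discarding the out-neighbour of $z$ frees $z$ and $y$ with gain at least $3$. Both are impossible, so $d_H^-(z)=1$.
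\end{proof}

\begin{lemma}\label{lem:local}
Let $N^+(x)=\{u,v\}$.
\begin{itemize}
\item[(a)] Each of the arcs $xu$ and $xv$ is in a directed triangle.
\item[(b)] If $u\to v$, then $d^+(u)\ge3$. If moreover $d^-(v)=2$, then $u$ is heavy.
\item[(c)] If $d(x)\ge5$, or if an in-neighbour of $x$ has out-degree $2$, then there is a directed path of length $2$ from $u$ to $v$ or from $v$ to $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $xv$ is in no directed triangle, discard $u$ and bypass $x$. The gain is at least $d(u)-4\ge0$.

(b) If $N^+(u)=\{v,y\}$, discarding $v,y$ frees $u$ and $x$. At least $16-6=10$ arcs are removed, so the gain is nonnegative. If $d^-(v)=2$, the mirror of this argument at $v$ gives $d^-(u)\ge3$.

(c) Suppose there is no such path. Delete $x$, identify $u$ and $v$ into a vertex $z$, and suppress loops and parallel arcs. The result $H$ has no digon, and it is planar since it arises by contracting $xu$ and $xv$. Let $S$ be a feedback vertex set of $H$. If $z\in S$, replace $z$ by $u$ and $v$, which makes $x$ a sink. If $z\notin S$, add $x$ to $S$. Either way we obtain a feedback vertex set of $G$. So $H$ has cost $1$ and gain at least $d(x)-5\ge-1$. An in-neighbour of $x$ of out-degree $2$ is low in $H$. Both hypotheses thus contradict~\eqref{eq:gain}.
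\end{proof}

By part (a) and its mirror, the neighbours of a $4$-vertex $x$ can be named $u,v,a,b$ so that
\begin{equation}\label{eq:names}
x\to u\to a\to x\qquad\text{and}\qquad x\to v\to b\to x.
\end{equation}
Then $a,b$ cross the out-triple of $x$, and $u,v$ cross its in-triple.

\begin{lemma}\label{lem:ext}
Let $X=\{x,u,v\}$ be the out-triple of $x$, with $e(X)\ge11$, and let $H=G-X$. Suppose that $u$ has exactly two out-neighbours $y,z$ in $H$. Then $X$ is small. If $H$ has a low vertex, then $y$ or $z$ is low in $H$. If $e(X)=12$, then every low vertex of $H$ is $y$ or $z$.
\end{lemma}

\begin{proof}
Discarding $v,y,z$ frees $u$ and $x$, with gain at least $e(X)+d_H(y)+d_H(z)-21$. If neither $y$ nor $z$ is low in $H$, this is at least $e(X)-13$. The first two assertions follow from~\eqref{eq:gain} and Lemma~\ref{lem:triple}(a). If $H$ has a low vertex other than $y,z$, then $d_H(y)+d_H(z)\ge7$ because $\df(H)\le2$. For $e(X)=12$ the gain is then at least $-2$, contrary to~\eqref{eq:gain}.
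\end{proof}

\begin{lemma}\label{lem:large}
Let $X=\{x,u,v\}$ be a large out-triple of $x$. Then $e(X)=14$ and, up to exchanging $u$ and $v$, one of the following holds.
\begin{itemize}
\item[(i)] The vertex $x$ is a $4$-vertex and its in-triple is large. Either $u,v$ are nonadjacent $(3,3)$-vertices, or $u$ is a $(3,4)$-vertex, $v$ is a $(3,3)$-vertex and $u\to v$.
\item[(ii)] The vertex $x$ is a $(3,2)$-vertex and $u$ is a $(2,3)$-vertex whose in-triple $\{u,x,p\}$ is large. Moreover $v,p$ are distinct $(3,3)$-vertices and $[uv]=[xp]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:local}(b) and~\ref{lem:ext}, each of $u,v$ has at least three out-neighbours outside $X$. Hence
\begin{equation}\label{eq:large}
14\ge e(X)\ge d^-(x)+d^-(u)+d^-(v)+6.
\end{equation}
If $x$ is a $4$-vertex, its in-neighbours cross $X$ and so are heavy. Its in-triple is therefore large, which in turn makes $u,v$ heavy. Equality holds in~\eqref{eq:large}, and (i) follows.

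Let $d^-(x)\ge3$. By~\eqref{eq:large} we may assume that $N^-(u)=\{x,p\}$. If $p=v$, then $X$ is also the in-triple of $u$. In that case $v$ has at least three in-neighbours outside $X$, so $d^-(v)\ge4$, contrary to~\eqref{eq:large}. Thus $p\notin X$. As $p$ is not low in $G-X$, we have $d^+(p)\ge3+[xp]$. So $\{u,x,p\}$ is large, and this forces $d^-(v)\ge3$. Equality holds in~\eqref{eq:large}: we get $d^-(x)=d^-(v)=3$, and each of $u,v$ has exactly three out-neighbours outside $X$. The mirror argument at $u$ shows that $d^+(u)=d^+(p)=3$ and that each of $x,p$ has exactly three in-neighbours outside $\{u,x,p\}$. This gives (ii).
\end{proof}

In particular, a $4$-vertex has either two large triples and only heavy neighbours, or two small triples.

\subsection{Elimination of small triples}

\begin{lemma}\label{lem:sums}
Let $x$ be a $4$-vertex with small triples and with a neighbour of degree at least $5$. Then both triples $X=\{x,y,z\}$ of $x$ satisfy $d(y)+d(z)\ge10$, $e(X)\ge11$ and $\df(G-X)\le2$.
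\end{lemma}

\begin{proof}
If $y,z$ are adjacent, then $d(y)+d(z)\ge10$ by Lemma~\ref{lem:local}(b). So a triple of $x$ containing a vertex of degree at least $5$ has $e(X)\ge11$, and then $\df(G-X)\le2$. The other two neighbours of $x$ cross $X$, so their degrees add up to at least $10$. Now repeat the argument with the other triple.
\end{proof}

\begin{lemma}\label{lem:44}
No two $4$-vertices are adjacent.
\end{lemma}

\begin{proof}
By~\eqref{eq:D}, $G$ is not $4$-regular. So if the lemma fails then, up to mirroring, there is an arc $xu$ between $4$-vertices such that $x$ has a neighbour of degree at least $5$. The triples of $x$ are small. Use the names~\eqref{eq:names} and let $X=\{x,a,b\}$.

The vertex $u$ has deficiency at least $2$ in $G-X$. By Lemma~\ref{lem:sums}, it is the only low vertex there, and $[ub]=0$. As $v$ crosses $X$, it is heavy and $d(v)-[va]\ge6$. Discard $v,a$ and bypass $x$. This leaves $u$ low and has gain $d(v)+d(a)-[va]-14$, so $d(a)\le5$ by~\eqref{eq:gain}. Note that $a$ is the only vertex forming a directed triangle with $xu$.

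\smallskip
\emph{Case 1: $d(a)=5$.} Both $x$ and $u$ have a neighbour of degree at least $5$. Mirroring exchanges their roles, so we may assume that $N^+(a)=\{x,t\}$. By Lemma~\ref{lem:sums}, $d(b)\ge5$.

We first show that $d^-(b)\ge3$. Otherwise $N^-(b)=\{v,q\}$, and $q\ne a$ by the mirror of Lemma~\ref{lem:local}(b) at $x$. As $q$ is not low in $G-X$, we have $d(q)\ge5$. Then $\{b,v,q\}$ is large, although its deletion leaves $x$ low.

The triple $Y=\{a,x,t\}$ has $e(Y)\ge11$, and $u$ crosses it. So $u$ is the only low vertex of $G-Y$. If $t\ne b$, then $[ab]=1$ means $b\to a$, and it follows that $d^+(b)\ge3+[ab]$. But then $e(X)=7+d(b)-[ab]\ge13$. Hence $t=b$. By Lemma~\ref{lem:local}(b) at $a$, the vertex $b$ is heavy, and it is a $(3,3)$-vertex since $X$ is small. Thus $b$ has exactly two in-neighbours outside $X$, and neither is $u$. This contradicts Lemma~\ref{lem:ext}.

\smallskip
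\emph{Case 2: $d(a)=4$.} Here $d(b)\ge6$. Each of the other two neighbours of $a$ is either $b$ or a vertex that is not low in $G-X$, so has degree at least $5$. Applying this to the arc $ax$ shows that $u$ also has a neighbour of degree at least $5$. The facts established before Case~1, and their mirrors, therefore hold for all three arcs of the triangle.

Rename the triangle $x_1\to x_2\to x_3\to x_1$, with indices modulo $3$. Let $p_i$ and $q_i$ be the in-neighbour and the out-neighbour of $x_i$ outside it. These vertices are heavy, $q_i\to p_i$, and $[p_ix_{i+1}]=[q_{i+1}x_i]=0$. So the only possible coincidence among them is $q_i=p_{i+1}$.

Suppose that $q_1=p_2$. Then $W=\{x_1,x_2,q_1\}$ is both the out-triple of $x_1$ and the in-triple of $x_2$. It is small, so $d(q_1)\le7$. Hence $q_1$ has exactly two out-neighbours or exactly two in-neighbours outside $W$. The only low vertex of $G-W$ is $x_3$, which is not adjacent to $q_1$. This contradicts Lemma~\ref{lem:ext}.

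So the six vertices are distinct. As all the triples of the $x_i$ are small, they are $(3,3)$-vertices. Lemma~\ref{lem:local}(c) at $x_1$ gives $q_1\to p_2$ or $q_2\to q_1$. In the first case discard $x_3,q_1,q_2$, which leaves $p_2$ low. In the second case discard $x_3,p_1,q_2$, which leaves $q_1$ low. In both cases $x_1,x_2$ are freed and at least $9+5+5-1=18$ arcs are removed. The gain is at least $-2$, contrary to~\eqref{eq:gain}.
\end{proof}

\begin{lemma}\label{lem:4}
The triples of every $4$-vertex are large.
\end{lemma}

\begin{proof}
Let $x$ be a $4$-vertex with small triples. Use the names~\eqref{eq:names}, and let $X=\{x,u,v\}$ and $H=G-X$. By Lemma~\ref{lem:44}, all neighbours of $x$ have degree at least $5$. So each of $\{u,v\}$ and $\{a,b\}$ consists of two $5$-vertices, or of a $5$-vertex and an adjacent $6$-vertex. If $u,v$ are adjacent, we choose the names so that $u\to v$. Steps 1 and 2, and their mirrors, apply to every $4$-vertex with small triples.

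\smallskip
\emph{Step 1: neither pair consists of two $5$-vertices.} By symmetry, suppose that $d(a)=d(b)=5$. Then $a,b$ are the low vertices of $H$, each of deficiency $1$, and so $[av]=[bu]=0$. If $a\to b$, then $d^-(b)\ge3$ by Lemma~\ref{lem:local}(b), whence $d^-_H(b)\ge2$. The same holds with $a,b$ exchanged. Lemma~\ref{lem:triple}(c) thus gives $e(X)=11$, that is, $u,v$ are adjacent $5$-vertices.

By Lemma~\ref{lem:local}(b), $u$ is a $(2,3)$-vertex and $v$ is a $(3,2)$-vertex. Let $Y=\{u,x,p\}$ be the in-triple of $u$. Since $p\notin\{a,b,v\}$, it is not adjacent to $x$ and not low in $H$. So $d(p)\ge5$ and $e(Y)\ge12$. But $v$ and $a$ are nonadjacent low vertices of $G-Y$, contrary to Lemma~\ref{lem:triple}(c).

\smallskip
Thus $u\to v$ and $e(X)=12$. Let $\ell$ be the $5$-vertex in $\{a,b\}$. It is low in $H$.

\smallskip
\emph{Step 2: $d^-(v)\ge3$.} Otherwise $X$ is also the in-triple of $v$, and $u$ is a $(3,3)$-vertex by Lemma~\ref{lem:local}(b). Lemma~\ref{lem:ext} and its mirror then make $\ell$ both an out-neighbour and an in-neighbour of $u$.

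\smallskip
\emph{Step 3: $d^-(u)=2$ and $d^-(v)=3$.} If $d^+(v)\ge3$, then $v$ is a $(3,3)$-vertex and $u$ is a $(2,3)$-vertex, as required. So let $N^+(v)=\{b,t\}$ and $Y=\{v,b,t\}$. We have $e(Y)\ge11$ and $x$ crosses $Y$. Hence $Y$ is small and $x$ is the only low vertex of $G-Y$.

If $d(v)+d(b)\ge11$, then $t$ must be a $4$-vertex adjacent to $b$, and $b\to t$ by Lemma~\ref{lem:local}(b). Now $N^-(t)=\{v,b\}$, $v\to b$ and $d^+(v)=2$, which contradicts the mirror of Step~2 at $t$. So $d(v)=d(b)=5$, which gives $d^-(v)=3$, $\ell=b$ and $d(u)=6$. If $u$ is a $(3,3)$-vertex, Lemma~\ref{lem:ext} gives $u\to b$, and $u$ is low in $G-Y$. Therefore $u$ is a $(2,4)$-vertex.

\smallskip
\emph{Step 4.} Let $Y=\{u,x,p\}$ now be the in-triple of $u$. We have $p\ne v$, and $p\to x$ is excluded by Lemma~\ref{lem:local}(b), so $[xp]=0$. The vertex $v$ has in-degree at most $1$ in $G-Y$, hence $12\ge e(Y)=d(u)+d(p)+2$.
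\begin{itemize}
\item If $d(u)=5$, then all low vertices of $H$ are out-neighbours of $u$ by Lemma~\ref{lem:ext}. So $u\to\ell$ and $d(p)\ge5$.
\item If $d(u)=6$, then $d(p)=4$, and $p$ has out-degree at most $1$ in $H$. So $p\to\ell$ by Lemma~\ref{lem:triple}(c).
\end{itemize}
In both cases $e(Y)=12$ and $\ell$ crosses $Y$. Thus $\ell$ and $v$ are low in $G-Y$, each with deficiency $1$. By Lemma~\ref{lem:triple}(c), $v$ is the only out-neighbour of $\ell$ in $G-Y$. Moreover $\ell$ has only two neighbours in $Y$, one of which is an in-neighbour. So $N^+(\ell)=\{x,v\}$. Since $x\to v$ and $d^+(x)=2$, this contradicts Lemma~\ref{lem:local}(b) at $\ell$.
\end{proof}

\begin{lemma}\label{lem:alllarge}
Every triple is large.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:large} and~\ref{lem:4}, a small triple contains no $4$-vertex, so it consists of three pairwise adjacent $5$-vertices. Suppose that $X=\{x,u,v\}$ is a small out-triple, with $u\to v$. By Lemma~\ref{lem:local}(b), $u$ is a $(2,3)$-vertex and $d^-(v)=3$. Deleting the in-triple $\{u,x,p\}$ of $u$ leaves $v$ low, so this triple is small too. Hence $p$ is a $5$-vertex adjacent to both $u$ and $x$, and it is low in $G-X$. By Lemma~\ref{lem:ext}, $p$ is an out-neighbour of $u$, a contradiction.
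\end{proof}

\subsection{Discharging}

All triples are now described by Lemma~\ref{lem:large} and its mirror. The light vertices are therefore the $4$-vertices and the $5$-vertices. The latter come in \emph{couples} $\{x,u\}$ as in Lemma~\ref{lem:large}(ii), and we call $x$ and $u$ \emph{partners}. For a couple we keep the names $x,u,v,p$ of that lemma. Since deleting a triple leaves no low vertex, the following properties hold.
\begin{itemize}
\item[(P1)] A vertex outside a triple $X$ with $k$ neighbours in $X$ has degree at least $4+k$. In particular it is heavy if $k\ge2$. If $k=3$ we call it an \emph{apex} of $X$. An apex either has two out-neighbours in $X$ and out-degree at least $4$, or has two in-neighbours in $X$ and in-degree at least $4$.
\item[(P2)] No heavy vertex lies in two triples, as deleting one would leave the centre of the other low. Hence triples of different couples are disjoint.
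\item[(P3)] An arc between light vertices joins a $(3,2)$-vertex and a $(2,3)$-vertex. Indeed, $4$-vertices have only heavy neighbours, and an arc between $5$-vertices either joins partners or goes from a $(2,3)$-vertex to a $(3,2)$-vertex.
\end{itemize}

Fix an embedding of $G$ in the sphere. Give charge $d(y)-6$ to each vertex $y$ and charge $2(k-3)$ to each face of length $k$. By Euler's formula the total is $-12$. A face is \emph{big} if its length is at least $4$, and a vertex is \emph{full} if it is on no big face. A corner at a light vertex $y$ is \emph{crowded} if one of its two arcs joins $y$ to a light vertex that is not its partner. We apply three rules.
\begin{itemize}
\item[(R1)] For each of its corners at a light vertex, a big face gives that vertex $\frac12$ if the corner is crowded, and $1$ otherwise.
\item[(R2)] A $7$-vertex gives $1$ to each adjacent $4$-vertex.
\item[(R3)] A $5$-vertex that received less than $1$ by (R1) takes the remainder from an apex of its triple, chosen as follows.
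\end{itemize}
Let $x$ be such a vertex, say with out-triple $\{x,u,v\}$. If $x$ is full, then since $[uv]=0$ its neighbours appear in a cyclic order $u,a,v,b,c$, and we choose the apex $a$. Otherwise $x$ has exactly one corner in a big face, and this corner is crowded by a light vertex $c$. By (P1), $u,v,c$ are pairwise nonadjacent. They cut the cyclic order at $x$ into three intervals. The two intervals without the big corner must each contain one of the two remaining neighbours. We choose the one between $u$ and $v$, which is an apex.

\begin{lemma}\label{lem:faces}
All faces and all light vertices have nonnegative final charge.
\end{lemma}

\begin{proof}
A face of length $k\ge6$ gives at most $k\le2(k-3)$. A face of length $5$ has at most four light corners by (P3). On a face of length $4$ with exactly three light corners, at least two are crowded. If it has four light corners, all are crowded. So a face of length $4$ gives at most $2$.

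A $5$-vertex receives at least $1$ by (R3). Let $x$ be a $4$-vertex, with the names~\eqref{eq:names}. By Lemma~\ref{lem:large} it has exactly $k=[uv]+[ab]$ neighbours of degree $7$, and the others have degree $6$. If $[av]=1$ or $[bu]=1$, then both ends of this arc are apexes, so $k=2$. Otherwise exactly $2+k$ arcs join neighbours of $x$, so at least $2-k$ corners at $x$ are in big faces. In both cases $x$ receives at least $2$.
\end{proof}

\begin{lemma}\label{lem:full}
If a $5$-vertex is full, then its partner has no other light neighbour.
\end{lemma}

\begin{proof}
By symmetry let $x$ be full, with cyclic order $u,a,v,b,c$. By (P1), $a,b,c$ are heavy and $d(a)\ge7$. As $[xp]=0$, we have $N^+(u)=\{a,c,t\}$ for some $t$. Suppose that $t$ is light. Then $[tp]=0$ by (P1). Discard $a,b,c$, which frees $x$, and bypass $u$. The number of arcs drops by at least $(5+7+6+6-6)+1=19$, so the gain is at least $-1$. But $v$ has become low, contrary to~\eqref{eq:gain}.
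\end{proof}

Call a couple \emph{greedy} if it takes more than $1$ in total from a single vertex $a$. Then both partners take from $a$, and one of them is full. By Lemma~\ref{lem:full} the other has no crowded corner, so it is full as well. The cyclic orders at $x$ and at $u$ are therefore
\begin{equation}\label{eq:orders}
u,a,v,b,c\qquad\text{and}\qquad x,a,p,t,c,
\end{equation}
where $a,b,c,t$ are heavy and $u\to a\to x$. A greedy couple is \emph{bad} if $v,p$ are both out-neighbours or both in-neighbours of $a$. If it is not bad, one of its triples contains two out-neighbours of $a$ and the other contains two in-neighbours of $a$. In that case $d^+(a),d^-(a)\ge4$ by (P1).

\begin{lemma}\label{lem:heavy}
A heavy vertex $a$ gives at most $d(a)-6$, not counting what it gives to bad couples.
\end{lemma}

\begin{proof}
We first claim that, if $a$ is an apex of triples $X_1,X_2$ of different couples, then $X_1\cup X_2$ contains neither $N^+(a)$ nor $N^-(a)$. Otherwise, discarding the four non-central vertices frees the two centres and then $a$. By (P1), at most $1+1+2=4$ arcs join $X_2$ to $X_1$. Also $a$ has an arc avoiding $X_1\cup X_2$. So at least $14+14-4+1=25$ arcs are removed, and the gain is at least $35+25-60=0$. This proves the claim.

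A $6$-vertex gives nothing. Each couple taking from $a$ accounts for three of its neighbours, a greedy couple accounts for four, and these sets are disjoint by (P2). We ignore bad couples.

If $d(a)=9$ and $a$ gives more than $3$, then it gives to two greedy couples. As $d^+(a)=4$ or $d^-(a)=4$, suitable triples of these couples contradict the claim. If $d(a)=8$ and $a$ gives more than $2$, then it gives to a greedy couple and to a second couple. Now $a$ is a $(4,4)$-vertex, and the claim fails again.

Let $d(a)=7$, say $a$ is a $(3,4)$-vertex. No greedy couple takes from $a$. Every triple with apex $a$ contains two out-neighbours of $a$, so by the claim at most one couple takes from $a$. By (P2), $a$ is adjacent to at most one $4$-vertex. It remains to exclude that $a$ is both adjacent to a $4$-vertex $q$ and an apex of a triple $X$ of a couple.

In that case Lemma~\ref{lem:large} gives $N^+(q)=\{a,v'\}$ with $a\to v'$ and $d(v')=6$. Let $q\to a\to a'\to q$ and $q\to v'\to b'\to q$ as in~\eqref{eq:names}. Then $[v'a']=0$, since $v'$ is not an apex of $\{q,a',b'\}$. By (P2), $v',a'\notin X$, so $N^+(a)\subseteq X\cup\{v',a'\}$. Discard $v'$, $a'$ and the non-central vertices of $X$. This frees the centre of $X$, then $a$, then $q$. As $G-X$ has minimum degree at least $4$, at least $14+(16-5)=25$ arcs are removed. The gain is nonnegative, a contradiction.
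\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:strong}}

If there is no bad couple, all final charges are nonnegative by Lemmas~\ref{lem:faces} and~\ref{lem:heavy}. This is impossible, since their sum is $-12$.

Consider a bad couple, with the names~\eqref{eq:orders}. Up to mirroring, $a\to v$ and $a\to p$. By Lemma~\ref{lem:local}(c) at $u$, a directed path of length $2$ joins $x$ and $p$ in some direction. Its middle vertex $w$ is one of $v,b,c$. So $C=xupw$ is a $4$-cycle of the underlying graph, in which $p$ and $w$ are heavy.

Let $\Delta$ be either open disc bounded by $C$, and let $k$ be the number of half-arcs entering $\Delta$ from vertices of $C$. At least three of these half-arcs belong to arcs whose other end is not a light vertex of $\Delta$. If $a\in\Delta$, they are given by the arcs from $x,u,p$ to $a$, regardless of direction. If $a\notin\Delta$, the arcs $ut$ and $uc$ lie in $\Delta$. The third half-arc then comes from $cx$ when $c\ne w$, and from the other end of $uc$ when $c=w$.

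Choose the bad couple, the cycle $C$ and the disc $\Delta$ so that $\Delta$ contains as few vertices as possible. No bad couple meets $\Delta$. Indeed, both its vertices would lie in $\Delta$, because $x,u$ are the only light vertices of $C$. Its $4$-cycle would lie in $\Delta\cup C$, because the two heavy vertices of $C$ are consecutive on $C$. That cycle would then bound a disc with fewer vertices.

Cancel all transfers to $x$ and $u$. By Lemmas~\ref{lem:faces} and~\ref{lem:heavy}, all vertices and faces in $\Delta$ now have nonnegative final charge. On the other hand, Euler's formula for the subgraph drawn in $\Delta\cup C$ shows that their initial charges add up to
\[
-12-(8+k-24)-2=2-k.
\]
Charge enters $\Delta$ only along arcs joining $C$ to light vertices of $\Delta$, at most $1$ per arc, and there are at most $k-3$ such arcs. So the final charges in $\Delta$ add up to at most $-1$. This contradiction proves Theorem~\ref{thm:strong}, and with it Theorem~\ref{thm:main}. \qed

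\section{Conclusion}

We have not settled Conjecture~\ref{conj:A}: the supremum of $\fv(G)/n$ over planar oriented graphs is now only known to lie between $\frac12$ and $\frac8{15}$. Theorems~\ref{thm:D} and~\ref{thm:main} are the cases $\alpha=2$ and $\alpha=5$ of the inequality
\[
\fv(G)\le\frac{\alpha n+m}{2\alpha+5}=\frac n2+\frac{m-\frac52n}{2\alpha+5}.
\]
Conjecture~\ref{conj:A} is equivalent to the validity of this inequality for all planar oriented graphs and all $\alpha\ge2$. One direction follows by letting $\alpha$ tend to infinity. For the other, use the conjecture when $m\ge\frac{5n}{2}$ and Theorem~\ref{thm:D} otherwise. The case $\alpha=6$ would give the constant $\frac9{17}$. Our proof does not reach it, because triples with $e(X)=15$, such as a $5$-vertex with two nonadjacent out-neighbours of degree $6$, would then have negative gain.

\end{document}
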